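\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23mm, right=23mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sat}{\mathrm{sat}^*}

\begin{document}
\title{\Large\textbf{A SHORT PROOF OF THE GLUING THEOREM\\ FOR POSET SATURATION NUMBERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number of a finite poset $\cP$ is the least size of a family of subsets of $[n]$ that is maximal subject to having no induced copy of $\cP$. Ivan and Jaffe proved that placing one poset entirely above another gives a poset with unbounded saturation number, provided that one of the two has the unique cover twin property and at least two elements.

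We give a short, self-contained proof of this theorem. It works with the glued poset directly, with no auxiliary middle point, and it yields the lower bound $\sqrt n$ without appeal to any dichotomy theorem. We also shorten the proof of the companion result that gluing preserves bounded saturation number for special posets.
\end{abstract}

\section{Introduction}
All posets in this paper are finite. We write $\cP(X)$ for the power set of $X$, and $[n]$ for $\{1,\dots,n\}$. A \textit{copy} of a poset $\cP$ is a family of sets which, ordered by inclusion, is isomorphic to $\cP$; thus copies are always induced. A family $\cF\subseteq\cP([n])$ is \textit{$\cP$-saturated} if it contains no copy of $\cP$, while $\cF\cup\{X\}$ contains one for every $X\in\cP([n])\setminus\cF$. Such a copy has to use $X$, and we say that $X$ \textit{creates} it. The \textit{saturation number} $\sat(n,\cP)$ is the least size of a $\cP$-saturated family in $\cP([n])$.

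Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{klmpp} showed that an unbounded saturation number is at least $\log_2 n$, and Freschi, Piga, Sharifzadeh and Treglown \cite{fpst} raised this to $2\sqrt n$ for $n\geq12$. No description of the posets on either side of this dichotomy is known.

The first general criterion is due to Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{ferrara}. Recall that $y$ \textit{covers} $x$ if $x<y$ and nothing lies strictly between them. A \textit{twin} of such a pair is an element comparable with one of $x,y$ but not with the other, and a poset has the \textit{unique cover twin property (UCTP)} if every covering pair has a twin. By \cite{ferrara}, a poset with the UCTP and at least two elements has unbounded saturation number, and by \cite{klmpp} this survives the addition of a chain on top.

Let $\cP_2*\cP_1$ be the \textit{gluing}, or linear sum, of two possibly empty posets: their disjoint union, with every element of $\cP_1$ declared to be less than every element of $\cP_2$. The gluing theorem of Ivan and Jaffe \cite{gluing} says that $\sat(n,\cP_2*\cP_1)\to\infty$ whenever one of the two posets has the UCTP and at least two elements, the other being arbitrary. Their proof has two stages. They first treat $\cP_2*\bullet*\cP_1$, where $\bullet$ is a single point, by showing that its saturated families separate the ground set. They then remove the middle point by a transfer result, which shows that, under suitable assumptions, every $\cP_2*\cP_1$-saturated family is $\cP_2*\bullet*\cP_1$-saturated.

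Our aim is to show that the middle point and the transfer result can both be dispensed with. Given $i\in[n]$, we take a minimal member of the family that contains $i$ and has no copy of $\cP_1$ among the members below it, and we delete $i$. A single application of saturation then produces two members whose difference is $\{i\}$.

Several ingredients are not new. Deleting a point from a minimal set in order to exhibit a pair without a twin is the standard way to use the UCTP \cite{klmpp,gluing}. The version closest to ours, for a UCTP poset with nothing glued to it, is that of \c{C}i\c{c}eksiz, Falgas-Ravry, Lato and Sharifzadeh \cite{grid}. Counting pairs of sets with a one-point difference goes back to Martin, Smith and Walker \cite{msw} and to \cite{fpst}. The sets lying above a copy of $\cP_1$, and extremal choices of unions and intersections of copies, appear in \cite{gluing}. The simplification comes from the class of sets over which we minimise, which forces the new set into the $\cP_1$ part of every copy that it creates.

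The paper is organised as follows. Section 2 contains the proof of the gluing theorem, followed by its extension to three summands. Section 3 is independent of it and deals with the bounded counterpart from \cite{gluing}. There we keep the construction of Ivan and Jaffe and shorten its verification. Section 4 contains some closing remarks.

Throughout, $\subset$ denotes strict inclusion. In a copy of $\cP_2*\cP_1$, the sets representing $\cP_1$ form the \textit{lower part} and the rest form the \textit{upper part}. The \textit{dual} of a poset is obtained by reversing its order. Taking complements turns $\cP$-saturated families into saturated families for the dual of $\cP$.

\section{Gluing a poset with the UCTP}
We first dispose of greatest elements, in the same way as \cite{gluing}.

\begin{lemma}\label{top}
Let $\cQ$ have the UCTP, at least two elements, and a greatest element $q$. Then $\cQ\setminus\{q\}$ has the UCTP, at least two elements, and no greatest element.
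\end{lemma}
\begin{proof}
Being comparable with everything, $q$ is never a twin, so its removal preserves the UCTP. A greatest element of $\cQ\setminus\{q\}$ would form with $q$ a covering pair without a twin. So there is none, and in particular $\cQ\setminus\{q\}$ is not a single point.
\end{proof}

We can now prove the gluing theorem, in a quantitative form.

\begin{theorem}\label{main}
Let $\cP_1$ and $\cP_2$ be posets, one of which has the UCTP and at least two elements, and let $\cF\subseteq\cP([n])$ be $\cP_2*\cP_1$-saturated. Then for each $i\in[n]$ there are $S,B\in\cF$ with $S\setminus B=\{i\}$. Consequently $\sat(n,\cP_2*\cP_1)\geq\sqrt n$.
\end{theorem}
\begin{proof}
The UCTP is self-dual and the conclusion is invariant under taking complements, so we may assume that it is $\cP_1$ that has the UCTP and at least two elements. By Lemma~\ref{top} we may also assume that $\cP_1$ has no greatest element, since such an element can be counted as part of $\cP_2$.

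Call a set $X\subseteq[n]$ \textit{low} if $\cF\cap\cP(X)$ contains no copy of $\cP_1$. Subsets of low sets are low. Also, a low set $X\notin\cF$ lies in the lower part of any copy that it creates, as otherwise that lower part would be contained in $\cF\cap\cP(X)$.

\begin{claim}\label{up}
Every low set is contained in a low member of $\cF$.
\end{claim}
\begin{proof}
Let $X$ be a maximal low set, and suppose that $X\notin\cF$. Then $X$ creates a copy of $\cP_2*\cP_1$ and lies in its lower part. Let $W$ be the union of this lower part. As $\cP_1$ has no greatest element, $X\subset W$, so $W$ is not low. Hence $\cF$ contains a copy of $\cP_1$ made of subsets of $W$, and these subsets are proper, again because $\cP_1$ has no greatest element. The upper part of the first copy consists of members of $\cF$ that contain $W$. Together they form a copy of $\cP_2*\cP_1$ in $\cF$, a contradiction.
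\end{proof}

Fix $i\in[n]$. Since $\cP_1$ is not a chain, $\{i\}$ is low. By Claim~\ref{up} we may therefore choose $S$ minimal among the low members of $\cF$ that contain $i$. Put $T=S\setminus\{i\}$.

\begin{claim}\label{down}
Some $B\in\cF$ contains $T$ but not $i$.
\end{claim}
\begin{proof}
Suppose not. Then $T\notin\cF$, and every $A\in\cF\setminus\{S\}$ satisfies
\begin{equation}\label{same}
T\subset A\iff S\subset A\qquad\text{and}\qquad A\subset T\iff A\subset S.
\end{equation}
The first equivalence is our supposition. The second holds because a member of $\cF$ strictly inside $S$ is low, and so omits $i$ by the minimality of $S$.

The set $T$ is low, so it creates a copy of $\cP_2*\cP_1$ and lies in its lower part. This copy contains $S$, since otherwise, by \eqref{same}, replacing $T$ with $S$ would give a copy in $\cF$. If $S$ is in the lower part, then $S$ covers $T$ and, by \eqref{same}, the pair has no twin. If $S$ is in the upper part then, by \eqref{same}, $T$ is the greatest set of the lower part. Both contradict our assumptions on $\cP_1$.
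\end{proof}

Thus $S\setminus B=\{i\}$. The pair $(S,B)$ determines $i$, and so $|\cF|^2\geq n$.
\end{proof}

This completes the proof of the gluing theorem. Ivan and Jaffe later showed, with an outline of the proof, that the saturation number is still unbounded if posets are glued on both sides \cite[Theorem 16]{sums}. The argument above covers this case too, once $\{i\}$ is replaced by a suitable starting set. We borrow the choice of that set from \cite[Section 3]{sums}.

\begin{proposition}\label{three}
Let $\cQ$ have the UCTP and at least two elements, and let $\cP_1,\cP_2$ be any posets. Then $\sat(n,\cP_2*\cQ*\cP_1)\geq\sqrt n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{top} and its dual, we may assume that $\cQ$ has neither a greatest nor a least element. Let $\cF$ be saturated. We may assume that some set of size $n-1$ is missing from $\cF$, or else $|\cF|\geq n$. This set has only one proper superset, so it is not in the $\cP_1$ part of a copy that it creates. Hence $\cF$ contains a copy of $\cP_1$.

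Call $X$ \textit{grounded} if $\cF\cap\cP(X)$ contains a copy of $\cP_1$, and \textit{low} if $\cF\cap\cP(X)$ contains no copy of $\cQ*\cP_1$. Claim~\ref{up} still holds, as its proof needs only that the lower poset, now $\cQ*\cP_1$, has no greatest element.

Fix $i\in[n]$ and a grounded set $W$ of least size. Then $W\cup\{i\}$ is low. Indeed, given a copy of $\cQ*\cP_1$ in $\cF\cap\cP(W\cup\{i\})$, the union of its $\cP_1$ part would be a grounded set inside two incomparable subsets of $W\cup\{i\}$, and so would have size less than $|W|$. By Claim~\ref{up} we may choose $S$ minimal among the low, grounded members of $\cF$ that contain $i$. Put $T=S\setminus\{i\}$. As before, it is enough to find a member of $\cF$ that contains $T$ but not $i$.

Suppose that there is none. Then $T\notin\cF$, so $T$ creates a copy, and being low it is not in the $\cP_2$ part. If it were in the $\cP_1$ part, the sets of the $\cP_2*\cQ$ part would all contain $S$, strictly so because $\cQ$ has no least element. As $S$ is grounded, $\cF$ would then contain a copy of $\cP_2*\cQ*\cP_1$. So $T$ is in the $\cQ$ part.

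Now \eqref{same} holds for each set $A\neq S,T$ of this copy. The first equivalence is our supposition. For the second, let $A\subset S$. If $A$ is in the $\cP_1$ part then $A\subset T$. If not, then $A$ is low and grounded, so it omits $i$, and again $A\subset T$. As in Claim~\ref{down}, the copy must contain $S$, and either $S$ and $T$ form a pair without a twin in the $\cQ$ part, or $T$ is the greatest set of that part. This is a contradiction.
\end{proof}

\section{Special posets and bounded saturation number}
Following \cite{gluing}, a poset $\cP$ is \textit{special} if it consists of a poset $\cP'$ with a greatest and a least element, together with one \textit{isolated} element that is incomparable with all of $\cP'$. Let $h(\cP)$ be the least $h$ such that $\cP([h])$ contains a copy of $\cP$. No element of a special poset is comparable with all the others, so a $\cP$-saturated family contains both the empty set and its ground set.

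Both constructions in this section come from \cite{gluing}. The saving lies in checking the second one interval by interval.

\begin{lemma}\label{cube}
Let $\cP$ be special, let $D$ and $N$ be disjoint sets with $|D|=h(\cP)-1$, and let $\cG$ be $\cP$-saturated with ground set $N$. Then both
$$\cP(D)\cup\{D\cup X:X\in\cG\}\qquad\text{and}\qquad\cG\cup\{A\cup N:A\subseteq D\}$$
are $\cP$-saturated with ground set $D\cup N$.
\end{lemma}
\begin{proof}
By duality it suffices to treat the first family. Its two halves contain no copy of $\cP$, and one lies entirely below the other. Any copy would lie in the same half as its isolated set, so there is none.

Let $Y\subseteq D\cup N$ be outside the family. If $D\subseteq Y$, then $Y$ creates a copy because $\cG$ is saturated. Otherwise pick $u\in D\setminus Y$. As $Y\not\subseteq D$, the subsets of $D$ containing $u$ are all incomparable with $Y$. They form a cube of dimension $h-2$, where $h=h(\cP)$, so it remains to see that such a cube contains a copy of $\cP'$. Take a copy of $\cP$ in $\cP([h])$, with isolated set $Z$. The least set of its $\cP'$ part has a point $a\notin Z$, and the greatest set omits a point $b\in Z$. The whole $\cP'$ part then lies in the cube of sets that contain $a$ and omit $b$, which has dimension $h-2$.
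\end{proof}

\begin{theorem}\label{special}
Let $\cP_1,\cP_2$ be special, with $h_j=h(\cP_j)$, and let $d=h_1+h_2-1$. For $n>d$ we have
$$\sat(n,\cP_2*\cP_1)\leq\binom{d}{h_1-1}\sat(n-d,\cP_1)+\binom{d}{h_1}\sat(n-d,\cP_2)+2^d.$$
In particular, if $\sat(n,\cP_1)$ and $\sat(n,\cP_2)$ are bounded, then $\sat(n,\cP_2*\cP_1)$ is bounded.
\end{theorem}
\begin{proof}
Let $N=[n]\setminus[d]$, and let $\cG_j$ be a smallest $\cP_j$-saturated family with ground set $N$. Let $\cF$ consist of the sets $A\cup X$, where $A\subseteq[d]$ and
$$X=\emptyset\ \text{ if }|A|<h_1-1,\quad X\in\cG_1\ \text{ if }|A|=h_1-1,\quad X\in\cG_2\ \text{ if }|A|=h_1,\quad X=N\ \text{ if }|A|>h_1.$$
Its size is within the stated bound. For $A\subseteq[d]$, Lemma~\ref{cube} and the fact that $\emptyset,N\in\cG_j$ give the following.
\begin{enumerate}
\item[(a)] If $|A|=h_1-1$, the members of $\cF$ inside $A\cup N$ form a $\cP_1$-saturated family with ground set $A\cup N$. The supersets of $A\cup N$ all lie in $\cF$ and form a cube of dimension $h_2$, so a copy of $\cP_2$ in $\cF$ lies strictly above $A\cup N$.
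\item[(b)] If $|A|=h_1$, the members of $\cF$ containing $A$ form, after deleting $A$, a $\cP_2$-saturated family with ground set $[n]\setminus A$. The subsets of $A$ all lie in $\cF$, so a copy of $\cP_1$ in $\cF$ lies strictly below $A$.
\end{enumerate}
Every $Y\subseteq[n]$ is either contained in a set $A\cup N$ as in (a), or contains a set $A$ as in (b), according to whether $|Y\cap[d]|<h_1$ or not.

If $\cF$ contained a copy of $\cP_2*\cP_1$, we could take $Y$ to be the union of its lower part. Then the lower part would contradict (a), or the upper part would contradict (b). So $\cF$ contains no copy. If $Y\notin\cF$, then $Y$ creates a copy of $\cP_1$ below a copy of $\cP_2$ in case (a), and a copy of $\cP_2$ above a copy of $\cP_1$ in case (b). Hence $\cF$ is saturated.
\end{proof}

We point out one difference from \cite{gluing}, where this inequality is stated with $\sat(n,\cP_j)$ in place of $\sat(n-d,\cP_j)$. The argument there also uses saturated families on a smaller ground set, and passes to $n$ by treating $\sat(n,\cP_j)$ as non-decreasing. Such monotonicity is posed as a conjecture in \cite{grid}, and we do not prove the unshifted inequality. The statement about bounded saturation numbers is unaffected.

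\section{Concluding remarks}
The UCTP enters the proof of Theorem~\ref{main} only in Lemma~\ref{top} and at the very end of Claim~\ref{down}. In particular, Claim~\ref{up} holds for every non-empty $\cP_1$ without a greatest element. This may be of use for the conjecture of \cite{gluing} that $\cP_2*\cP_1$ has unbounded saturation number exactly when one of $\cP_1$ and $\cP_2$ does.

Our lower bound is of order $\sqrt n$ because we count pairs of sets. A linear bound is known when the poset with the UCTP is an antichain \cite{sums}. It would be interesting to know whether the sets $S$ and $B$ of Theorem~\ref{main} can be chosen so as to give a linear bound in general.

\end{document}
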